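\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[paper=letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\htk}{\mathsf{q}}

\begin{document}

\title[Multi-point Lyapunov exponents by positivity]{Multi-point Lyapunov exponents of the Stochastic Heat Equation: a short proof by positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lin's theorem on the multi-point positive integer Lyapunov exponents of the Stochastic Heat Equation, including the equality of its three expressions. Writing each rational factor in the Borodin--Corwin contour integral as a Laplace transform turns the moment into an integral of a positive function over an orthant. The sharp lower bound follows by restricting this integral to a single unit cube.
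\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the joint moments of the one-dimensional Stochastic Heat Equation (SHE)
\begin{equation*}
\partial_t Z = \tfrac12 \partial_{xx} Z + \xi Z, \qquad Z(0,\cdot) = \delta(\cdot),
\end{equation*}
driven by a spacetime white noise $\xi$. Since $\log Z$ is the Hopf--Cole solution of the Kardar--Parisi--Zhang (KPZ) equation, the growth of these moments carries information on the upper tails of that equation. By $Z$ we always mean the mild solution, determined by the It\^o integral equation
\begin{equation*}
Z(t,x) = \htk(t,x) + \int_0^t\!\!\int_\RR \htk(t-s,x-y) Z(s,y)\,\xi(s,y)\,dy\,ds, \qquad \htk(t,x) := \frac{e^{-x^2/(2t)}}{\sqrt{2\pi t}}.
\end{equation*}

\subsection{Main result}
Put $Z_T(t,x) := Z(Tt,Tx)$. Our purpose is to give a simpler proof of the following theorem.

\begin{theorem}[{Lin \cite[Theorem 1.1]{Lin}}]\label{thm:main}
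Fix $n \geq 1$, $t>0$, real numbers $x_1<\dots<x_n$ and positive integers $m_1,\dots,m_n$. Then
\begin{equation*}
\lim_{T\to\infty} \frac1T \log \EE\Big[\prod_{i=1}^n Z_T(t,x_i)^{m_i}\Big] = \gamma_1 = \gamma_2 = \gamma_3,
\end{equation*}
with $\gamma_1,\gamma_2,\gamma_3$ as in \eqref{eq:g1}--\eqref{eq:g3}.
\end{theorem}

We write $U_T$ for the expectation in the theorem. Let $\mm := m_1+\dots+m_n$. For a \emph{label} $k\in\{1,\dots,\mm\}$, let $f(k)$ be the index $i$ with $m_1+\dots+m_{i-1} < k \leq m_1+\dots+m_i$, and put $u_k := x_{f(k)}$. Thus $u = (u_1\leq\dots\leq u_\mm)$ lists each $x_i$ exactly $m_i$ times. With $|\cdot|$ the Euclidean norm, put
\begin{equation*}
F(a) := \frac t2 |a|^2 + u\cdot a, \qquad K := \{a\in\RR^\mm : a_k - a_{k+1}\geq 1 \text{ for } 1\leq k<\mm\}.
\end{equation*}
The three expressions are
\begin{align}
\label{eq:g1}
\gamma_1 &:= \inf_{a\in K} F(a),\\
\label{eq:g2}
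\gamma_2 &:= \inf\bigg\{\sum_{i=1}^n \Big(\frac{m_i t}{2}\Big(b_i+\frac{x_i}{t}\Big)^2 + \frac{(m_i^3-m_i)t}{24} - \frac{m_i x_i^2}{2t}\Big) : b_i - b_{i+1}\geq \frac{m_i+m_{i+1}}{2} \text{ for } i<n\bigg\},\\
\label{eq:g3}
\gamma_3 &:= \sum_{j=1}^{\nn}\bigg(\frac{(\mm_{\bb_j}^3-\mm_{\bb_j})t}{24} - \sum_{k,\ell\in\bb_j,\ k<\ell}\frac{m_k m_\ell}{2}|x_k-x_\ell| - \frac{(\sum_{k\in\bb_j} m_k x_k)^2}{2t\,\mm_{\bb_j}}\bigg).
\end{align}
Here $b$ ranges over $\RR^n$, the sets $\bb_1,\dots,\bb_\nn$ form the partition of $\{1,\dots,n\}$ given by the inertia clusters at time $t$ (Section \ref{sec:clusters}), and $\mm_{\bb_j} := \sum_{i\in\bb_j} m_i$.

The two corollaries in \cite{Lin} also come out of the proof.

\begin{cor}\label{cor:explicit}
If $n=1$, or if $n=2$ and $x_2-x_1 > \mm t/2$, the limit equals $\sum_{i=1}^n \big(\frac{(m_i^3-m_i)t}{24} - \frac{m_i x_i^2}{2t}\big)$. If $n=2$ and $x_2-x_1\leq \mm t/2$, it equals
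\begin{equation*}
\frac{(\mm^3-\mm)t}{24} - \frac{m_1m_2(x_2-x_1)}{2} - \frac{(m_1x_1+m_2x_2)^2}{2\mm t}.
\end{equation*}
\end{cor}

\begin{cor}\label{cor:min}
The function $F$ has exactly one minimizer $a^*$ on $K$, given by \eqref{eq:astar}. The gap $a^*_k-a^*_{k+1}$ equals $1$ when $f(k)$ and $f(k+1)$ lie in the same $\bb_j$, and exceeds $1$ otherwise.
\end{cor}

\subsection{Proof idea}
The only fact about the SHE that we use is the contour integral formula for its moments, stated as Theorem \ref{thm:BC}.

\subsubsection{Upper bound}
As in \cite{Lin}, we take absolute values in that formula and optimize over the positions of the contours. This gives the exponent $\gamma_1$.

\subsubsection{Lower bound}
The contour integral oscillates, so a lower bound has to rule out cancellation. Its integrand is a Gaussian function times factors $w/(w-1)$ with $\operatorname{Re} w>1$, and each such factor is the Laplace transform of a positive measure:
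\begin{equation}\label{eq:laplace}
\frac{w}{w-1} = 1+\int_0^\infty e^{-r(w-1)}\,dr.
\end{equation}
After this substitution every contour integral evaluates to a heat kernel, and no cancellation is left. Each point $r$ of the new domain of integration then gives a lower bound $G(r)$ for the exponent. The function $G$ turns out to be a Lagrange dual of the minimization problem \eqref{eq:g1}, which explains why the two bounds meet. We need no duality theorem, because we can write down $a^*\in K$ and $r^*$ with $F(a^*)=G(r^*)$.

\subsection{Discussion}
The closest work is \cite{Lin}, which contains the only earlier proof of Theorem \ref{thm:main} that we know of; we refer to its arXiv version. There the contour formula serves for the upper bound, and the lower bound is proved by induction along the cluster tree of Tsai \cite{Tsai}. The induction uses the one-point moment estimates of \cite{CG}, the semigroup identity of the SHE, an FKG inequality obtained from discrete polymers, a continuity estimate for moments on the exponential scale, and an algebraic identity at the first collision. The present proof needs neither the induction nor any of these five ingredients. It keeps Lin's upper bound, and also his change of variables between \eqref{eq:g1} and \eqref{eq:g2}.

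Another way to analyze the contour formula is to expand it in residues. This is done for one point in \cite{CG}, and for several points at distance $o(T)$ from the origin in \cite{GL}. In our argument no contour crosses a pole.

The identity \eqref{eq:laplace} is standard, and real formulas for low moments are known: see \cite{CHN} for the two-point function and \cite{Che16} for an evaluation of the contour integral for the third moment. What we add is the use of positivity, for moments of every order, to get the sharp lower bound. Lemma \ref{lem:clusters} is a special case of a known fact: one-dimensional sticky particle motion is the projection of free motion onto the cone of ordered configurations \cite{BG,NS}. We prove the case we need directly.

\subsection{Literature review}
For the one-point Lyapunov exponents of integer order, see \cite{BCa,Che15,CG}. Positive real orders were treated in \cite{DT}, and general initial data in \cite{GhL}. Multi-point exponents with powers tending to infinity were found in \cite{Tsai}, and were applied in \cite{LT} to the upper-tail limit shapes of the KPZ equation.

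\subsection*{Outline}
Section \ref{sec:upper} states the moment formula and derives the upper bound. Section \ref{sec:lower} contains the new lower bound. Section \ref{sec:end} identifies the limit with $\gamma_2$ and $\gamma_3$.

\section{The upper bound}\label{sec:upper}

\begin{prop}\label{prop:upper}
We have $\limsup_{T\to\infty} T^{-1}\log U_T \leq \gamma_1$.
\end{prop}

We rely on the following formula of Borodin and Corwin \cite[Propositions 5.4.8 and 6.2.3]{BC}, whose proof is completed by the convergence result of Nica \cite[Corollary 1.7]{Nica}. It is recorded in this form in \cite[Lemma 3.1]{GL}.

\begin{theorem}[Borodin--Corwin, Nica]\label{thm:BC}
Let $\tau>0$ and $v_1\leq\dots\leq v_\mm$, and let $a\in\RR^\mm$ satisfy $a_k-a_{k+1}>1$ for $1\leq k<\mm$. Then
\begin{equation}\label{eq:BC}
\EE\Big[\prod_{k=1}^\mm Z(\tau,v_k)\Big] = \int_{a+\ii\RR^\mm}\ \prod_{1\leq A<B\leq\mm}\frac{z_A-z_B}{z_A-z_B-1}\ \prod_{k=1}^\mm e^{\tau z_k^2/2+v_kz_k}\,\frac{dz_k}{2\pi\ii}.
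\end{equation}
\end{theorem}

We always apply it with $\tau=Tt$ and $v=Tu$, so that the left side is $U_T$.

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $a$ be as in Theorem \ref{thm:BC}. At $z=a+\ii\theta$, the product of the exponentials in \eqref{eq:BC} has modulus $e^{TF(a)-Tt|\theta|^2/2}$. Bounding each rational factor and integrating over $\theta\in\RR^\mm$ gives
\begin{equation*}
U_T \leq (2\pi Tt)^{-\mm/2}\, e^{TF(a)} \prod_{A<B}\Big(1+\frac{1}{a_A-a_B-1}\Big).
\end{equation*}
Hence $\limsup_{T \to \infty} T^{-1}\log U_T\leq F(a)$. Such vectors $a$ are dense in $K$, and $F$ is continuous.
\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{prop}\label{prop:lower}
The vector $a^*$ defined in \eqref{eq:astar} lies in $K$, and $\liminf_{T\to\infty} T^{-1}\log U_T \geq F(a^*)$.
\end{prop}

\subsection{A positive formula for the moments}
Let $P := \{(A,B): 1\leq A<B\leq\mm\}$ and let $e_1,\dots,e_\mm$ be the standard basis of $\RR^\mm$. For $r=(r_{AB})\in[0,\infty)^P$, put
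\begin{equation*}
Dr := \sum_{A<B} r_{AB}(e_A-e_B), \qquad G(r) := \sum_{A<B} r_{AB} - \frac{|u-Dr|^2}{2t}.
\end{equation*}
Let $\mu$ be the product measure $(\delta_0+\mathrm{Leb})^{\otimes P}$ on $[0,\infty)^P$, where $\delta_0$ is the unit mass at $0$ and $\mathrm{Leb}$ is Lebesgue measure on $[0,\infty)$. When $\mm=1$, this space is a single point of mass one.

\begin{lem}\label{lem:positive}
For every $T>0$,
\begin{equation}\label{eq:positive}
U_T = (2\pi Tt)^{-\mm/2}\int e^{TG(r/T)}\,\mu(dr).
\end{equation}
Consequently, $\liminf_{T\to\infty} T^{-1}\log U_T\geq G(r^*)$ for every $r^*\in[0,\infty)^P$.
\end{lem}

\begin{proof}
Fix $a$ as in Theorem \ref{thm:BC}. For $z=a+\ii\theta$ and $A<B$ we have $\operatorname{Re}(z_A-z_B)>1$, so \eqref{eq:laplace} gives
\begin{equation*}
\prod_{A<B}\frac{z_A-z_B}{z_A-z_B-1} = \int \exp\Big(\sum_{A<B} r_{AB} - z\cdot Dr\Big)\,\mu(dr).
\end{equation*}
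Insert this into \eqref{eq:BC}. The resulting integrand has modulus
\begin{equation*}
e^{TF(a)-Tt|\theta|^2/2}\prod_{A<B}e^{-r_{AB}(a_A-a_B-1)},
\end{equation*}
which is integrable against $d\theta\,\mu(dr)$. We may therefore integrate in $z$ first. The Gaussian integral $\int_{c+\ii\RR} e^{\tau z^2/2+vz}\frac{dz}{2\pi\ii} = \htk(\tau,v)$, valid for all real $c$ and $v$, yields
\begin{equation*}
U_T = \int e^{\sum_{A<B} r_{AB}}\prod_{k=1}^\mm \htk\big(Tt,\,Tu_k-(Dr)_k\big)\,\mu(dr).
\end{equation*}
This is \eqref{eq:positive}.

The integrand in \eqref{eq:positive} is positive, and $\mu$ dominates Lebesgue measure. Keeping only the unit cube $Tr^*+[0,1]^P$, we get
\begin{equation*}
\frac1T\log U_T \geq \min_{h\in[0,1]^P} G\Big(r^*+\frac hT\Big) - \frac{\mm\log(2\pi Tt)}{2T}.
\end{equation*}
The right side tends to $G(r^*)$ because $G$ is continuous.
\end{proof}

\subsection{The inertia clusters}\label{sec:clusters}
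We choose $r^*$ using the particle system that defines $\gamma_3$ \cite{Tsai,Lin}. At time $0$, place a particle of mass $m_i$ at $x_i$ and give it the velocity
\begin{equation*}
\phi_i := \frac12\sum_{j>i}m_j-\frac12\sum_{j<i}m_j.
\end{equation*}
Particles move at constant velocity between collisions. Particles that meet stick together, conserving mass and momentum. Their trajectories $\zeta_1(s)\leq\dots\leq\zeta_n(s)$ are continuous and piecewise linear, and are called the \emph{inertia clusters}. The sets $\bb_1,\dots,\bb_\nn$ are the classes of the relation $\zeta_i(t)=\zeta_{i'}(t)$. Each $f^{-1}(\bb_j)$ is an interval of labels, which we call a \emph{block}.

View the $i$-th particle as $m_i$ unit masses carrying the labels in $f^{-1}(i)$. Label $k$ then follows the path $y_k(s):=\zeta_{f(k)}(s)$, which starts at $u_k$. Define
\begin{equation}\label{eq:astar}
\rho_k := \frac{\mm+1}{2}-k, \qquad a^*_k := \rho_k-\frac{y_k(t)}{t}, \qquad \lambda_k := \sum_{\ell=1}^k (u_\ell+ta^*_\ell), \qquad \lambda_0:=0.
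\end{equation}

\begin{lem}\label{lem:clusters}
\leavevmode
\begin{enumerate}
\item[(i)] For $1 \leq k<\mm$ we have $a^*_k-a^*_{k+1}\geq1$, with equality if and only if $k$ and $k+1$ lie in the same block.
\item[(ii)] For $1 \leq k\leq\mm$ we have $\lambda_k\geq0$. If $k$ is the last label of a block, then $\lambda_k=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from $a^*_k-a^*_{k+1} = 1+(y_{k+1}(t)-y_k(t))/t$.

For (ii), note that $\phi_i$ is the average of $\rho_k$ over $k\in f^{-1}(i)$. By conservation of momentum, the velocity of every cluster is at all times the average of $\rho_k$ over its labels. Since $y_\ell(0)=u_\ell$,
\begin{equation*}
\lambda_k = \int_0^t\sum_{\ell=1}^k\big(\rho_\ell-y_\ell'(s)\big)\,ds.
\end{equation*}
Fix a time $s\in(0,t)$ at which no collision occurs, and let $\{\alpha,\dots,\beta\}$ be the labels of the cluster containing $k$ at that time. Every cluster to its left contributes zero to the sum. The integrand is therefore
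\begin{equation*}
\sum_{\ell=\alpha}^k\Big(\frac{\alpha+\beta}{2}-\ell\Big) = \frac{(k-\alpha+1)(\beta-k)}{2}\geq0.
\end{equation*}
If $k$ is the last label of a block, then $\beta=k$ for every such $s$, because clusters never split. Hence $\lambda_k=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}
Lemma \ref{lem:clusters}(i) gives $a^*\in K$. Put $r^*_{k,k+1}:=\lambda_k\geq0$ for $1\leq k<\mm$, and $r^*_{AB}:=0$ for all other pairs. Since $\lambda_0=\lambda_\mm=0$, we have $(Dr^*)_k=\lambda_k-\lambda_{k-1}$ for all $k$, that is,
\begin{equation*}
Dr^*=u+ta^*.
\end{equation*}
By Lemma \ref{lem:clusters}, for each $k<\mm$ either $a^*_k-a^*_{k+1}=1$ or $\lambda_k=0$. Hence
\begin{equation*}
\sum_{A<B}r^*_{AB} = \sum_{k=1}^{\mm-1}\lambda_k(a^*_k-a^*_{k+1}) = a^*\cdot Dr^*.
\end{equation*}
These two identities give $G(r^*) = a^*\cdot(u+ta^*)-\frac t2|a^*|^2 = F(a^*)$. Now apply Lemma \ref{lem:positive}. \qed

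\section{Proof of Theorem \ref{thm:main} and its corollaries}\label{sec:end}

Both $\gamma_2$ and $\gamma_3$ come from the following evaluation of $F$ on a run of unit gaps.

\begin{lem}\label{lem:string}
Let $I=\{\alpha,\dots,\beta\}$ be an interval of $N$ labels, and suppose that $a_k-a_{k+1}=1$ for $\alpha\leq k<\beta$. Let $b$ and $\bar u$ be the averages of $a_k$ and $u_k$ over $I$. Then
\begin{equation}\label{eq:string}
\sum_{k\in I}\Big(\frac t2a_k^2+u_ka_k\Big) = \frac{Nt}{2}\Big(b+\frac{\bar u}{t}\Big)^2+\frac{(N^3-N)t}{24}-\frac{N\bar u^2}{2t}-\frac12\sum_{k,\ell\in I,\ k<\ell}(u_\ell-u_k).
\end{equation}
\end{lem}

\begin{proof}
We have $a_k=b+c_k$, where $c_k=\frac12(\beta-k)-\frac12(k-\alpha)$. Summing over $I$,
\begin{equation*}
\sum_k c_k=0,\qquad \sum_k c_k^2=\frac{N^3-N}{12},\qquad \sum_k c_ku_k=-\frac12\sum_{k<\ell}(u_\ell-u_k).
\end{equation*}
The last identity holds because $I$ has $\beta-k$ labels above $k$ and $k-\alpha$ labels below it. Expand the left side of \eqref{eq:string} and complete the square in $b$.
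\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:upper} and \ref{prop:lower} give
\begin{equation*}
\gamma_1\leq F(a^*)\leq\liminf_{T\to\infty}\frac1T\log U_T\leq\limsup_{T\to\infty}\frac1T\log U_T\leq\gamma_1.
\end{equation*}
So the limit exists and equals $\gamma_1=F(a^*)$.

To identify $\gamma_2$, let $K'$ be the set of $a\in K$ such that $a_k-a_{k+1}=1$ whenever $f(k)=f(k+1)$. Such a vector is determined by its averages $b_i$ over the intervals $f^{-1}(i)$, and its entries on $f^{-1}(i)$ run from $b_i+\frac{m_i-1}{2}$ down to $b_i-\frac{m_i-1}{2}$. The remaining constraints of $K$ thus read $b_i-b_{i+1}\geq\frac{m_i+m_{i+1}}{2}$. For $I=f^{-1}(i)$ we have $N=m_i$ and $\bar u=x_i$, and the last sum in \eqref{eq:string} vanishes, so \eqref{eq:string} is the $i$-th summand in \eqref{eq:g2}. Hence $\gamma_2=\inf_{K'}F$. Since $K'\subset K$, and $a^*\in K'$ by Lemma \ref{lem:clusters}(i), we get $\gamma_2=\gamma_1$.

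To identify $\gamma_3$, apply \eqref{eq:string} to $a^*$ on a block $I=f^{-1}(\bb_j)=\{\alpha,\dots,\beta\}$. The first term on the right vanishes, because $N(\bar u+tb)=\lambda_\beta-\lambda_{\alpha-1}=0$ by Lemma \ref{lem:clusters}(ii). Moreover,
\begin{equation*}
N=\mm_{\bb_j},\qquad N\bar u=\sum_{k\in\bb_j}m_kx_k,\qquad \sum_{k,\ell\in I,\ k<\ell}(u_\ell-u_k)=\sum_{k,\ell\in\bb_j,\ k<\ell}m_km_\ell|x_k-x_\ell|.
\end{equation*}
The other three terms therefore form the $j$-th summand in \eqref{eq:g3}. Summing over the blocks gives $F(a^*)=\gamma_3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
When $n=2$, the particles approach each other at speed $\phi_1-\phi_2=\mm/2$, so $\nn=1$ exactly when $x_2-x_1\leq\mm t/2$. All the stated values are now read off from \eqref{eq:g3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:min}]
We have shown that $a^*$ minimizes $F$ on $K$. It is the only minimizer, since $F$ is strictly convex and $K$ is convex. Its gaps are described by Lemma \ref{lem:clusters}(i).
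\end{proof}

\end{document}
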